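\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\title[F\o lner averages of the Lamplighter group]
{On F\o lner averages of the Lamplighter group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuhrmann, Gr\"oger and Hauser found an action of the Lamplighter group
which is transitive and has two ergodic measures, although its averages
along suitable left F\o lner sequences converge to a limit that is
continuous in the starting point. Along right F\o lner sequences, the
limit always exists and is never continuous.

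We give a short, self-contained proof of their theorem in its full form.
The left F\o lner sequences are given by one explicit formula, and the
right F\o lner sequences are handled by exchanging two finite averages.
\end{abstract}

\maketitle

\section{Introduction}

Let a countable group $G$ act by homeomorphisms on a compact metric space
$X$, and let $(F_n)$ be a F\o lner sequence in $G$. The statistics of the
orbit of $x\in X$ are recorded by the weak*-limit
\begin{equation}\label{eq:mu}
  \mu_x=\lim_{n\to\infty}\frac1{|F_n|}\sum_{g\in F_n}\delta_{gx},
\end{equation}
provided it exists. For $G=\Z$ and $F_n=\{0,\ldots,n-1\}$, it is very
restrictive to ask that $x\mapsto\mu_x$ be everywhere defined and
continuous. By results of Downarowicz and Weiss \cite{DW}, of Cai,
Kwietniak, Li and Pourmand \cite{CKLP}, and of Xu and Zheng \cite{XZ},
no orbit closure can then carry two invariant probability measures.
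The same is true for countable abelian groups \cite{CKLP,XZ}.

Fuhrmann, Gr\"oger and Hauser discovered that this rigidity can fail
without commutativity. Their main result reads as follows.

\begin{thm}[{\cite[Theorem~1.3]{FGH}}]\label{thm:main}
The Lamplighter group $G$ acts effectively and transitively on a compact
metric space $X$ whose ergodic measures are the point masses at two fixed
points $\hat\infty$ and $\check\infty$, in such a way that the following
holds with $O=X\setminus\{\hat\infty,\check\infty\}$.

Each of the four properties below is realized by some left F\o lner
sequence along which $\mu_x$ exists for all $x\in X$.
\begin{itemize}
\item[(i)] The map $x\mapsto\mu_x$ is discontinuous.
\item[(ii)] The map is continuous, and no $\mu_x$ with $x\in O$ is
  ergodic.
\item[(iii)] The map is continuous, and both ergodic and non-ergodic
  measures occur among the $\mu_x$ with $x\in O$.
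\item[(iv)] The map is continuous, and all $\mu_x$ with $x\in X$ are
  ergodic.
\end{itemize}
In contrast, along every right F\o lner sequence,
\[
  \mu_x=\tfrac12\,\delta_{\hat\infty}+\tfrac12\,\delta_{\check\infty}
  \qquad(x\in O),
\]
and $x\mapsto\mu_x$ is discontinuous.
\end{thm}

The purpose of this note is to simplify the proof. We use the action from
\cite{FGH}, and also the plan of deducing (i)--(iv) from the fact that
each lamp $s\in\Z$ can be lit with an arbitrarily prescribed frequency
$r_s\in[0,1]$. The conclusions of our two lemmas are contained in
\cite[Lemmas~4.6 and~4.8]{FGH}. What we contribute are their proofs.

For left F\o lner sequences, the original argument recursively builds
families of lamp configurations with approximately the desired
frequencies \cite[Lemma~4.2]{FGH}. Its F\o lner estimate then has to allow
for the lamplighter visiting the constrained lamps
\cite[Lemma~4.3]{FGH}. We take instead $n$ blocks of equal size, light
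the lamp $s$ (for $|s|\le n$) in the first $\lfloor nr_s\rfloor$ of them,
and keep the lamplighter away from these lamps. The blocks are told apart
by the position of the lamplighter, so the same pattern of lamps may be
used repeatedly. This makes the recursion unnecessary, and the F\o lner
property can be read off from the two generators.

For right F\o lner sequences, the original argument combines two facts:
each lamp is lit with frequency $1/2$, and the position of the lamplighter
escapes to infinity. We need neither. Once the starting point is averaged
over a long rectangle, every single group element gives nearly the right
value, and a right F\o lner average is insensitive to this change of
starting point.

The ingredients are classical. Our blocks are translates of the standard
F\o lner sets of the Lamplighter group, in which the lamplighter and all
lit lamps are confined to one interval. Hauser and Liu
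\cite[Section~7]{HL} have already used sets of this standard kind for the
present action, to exhibit a F\o lner sequence along which it is mean
equicontinuous. The rule for lighting the lamps is a discrete form of the
layer cake formula $r=\int_0^1\mathbf 1_{\{t\le r\}}\,dt$. The exchange of
averages is the usual device from the theory of almost convergence, see
Lorentz \cite{Lorentz} and Day \cite{Day}. Finally, that limits of right
F\o lner averages are constant on orbits is also used in the proof of
\cite[Theorem~3.12]{FGH}. No result from these sources is assumed below.

\section{Preliminaries}

All measures are Borel probability measures, and $C(X)$ is the space of
continuous real functions on $X$. An action is \emph{effective} if only
the neutral element acts as the identity, and \emph{transitive} if it has
a dense orbit. We write $\Z_2=\Z/2\Z$, and $\sd$ denotes the symmetric
difference.

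\subsection{F\o lner sequences}
A sequence $(F_n)$ of non-empty finite subsets of a countable group $G$
is \emph{left F\o lner} if $|gF_n\sd F_n|/|F_n|\to0$ for all $g\in G$, and
\emph{right F\o lner} if $|F_ng\sd F_n|/|F_n|\to0$ for all $g\in G$.
It is enough to test the left F\o lner condition on generators, since
\[
  |ghF\sd F|\le|gF\sd F|+|hF\sd F|
  \qquad\text{and}\qquad
  |g^{-1}F\sd F|=|gF\sd F|.
\]
For $\varphi\in C(X)$, we put
\[
  S_n\varphi(x)=\frac1{|F_n|}\sum_{g\in F_n}\varphi(gx).
\]
Thus \eqref{eq:mu} means that $S_n\varphi(x)\to\int\varphi\,d\mu_x$ for
every $\varphi\in C(X)$.

\subsection{The Lamplighter group}
From now on, $G=\Z_2\wr\Z$ is the Lamplighter group. Its elements are the
pairs $(a,\bb)$, where $a\in\Z$ is the position of the lamplighter and
$\bb\subseteq\Z$ is the finite set of lit lamps. The product is
\[
  (a,\bb)(a',\bb')=\big(a+a',\,(\bb+a')\sd\bb'\big).
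\]
The elements $\sigma=(1,\emptyset)$ and $f=(0,\{0\})$ satisfy
\begin{equation}\label{eq:generators}
  \sigma\cdot(a,\bb)=(a+1,\bb)
  \qquad\text{and}\qquad
  f\cdot(a,\bb)=(a,\bb\sd\{a\}).
\end{equation}
That is, $\sigma$ moves the lamplighter one step and $f$ switches the lamp
at the current position. In particular, $\sigma$ and $f$ generate $G$.

\section{The action and its F\o lner averages}

Following \cite[Section~4]{FGH}, let $\Z\cup\{\infty\}$ be the one-point
compactification of $\Z$ and consider the compact metrizable space
\[
  X=(\Z\cup\{\infty\})\times\Z_2,
  \qquad\text{with}\quad
  \hat\infty=(\infty,1),\quad\check\infty=(\infty,0),\quad
  O=\Z\times\Z_2.
\]
We let $G$ fix $\hat\infty$ and $\check\infty$ and act on $O$ by
\begin{equation}\label{eq:action}
  (a,\bb)(s,i)=\big(s-a,\;i+\mathbf 1_{\bb}(s)\big).
\end{equation}
This respects the product, because
$\mathbf 1_{\bb}(s-a')+\mathbf 1_{\bb'}(s)
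=\mathbf 1_{(\bb+a')\sd\bb'}(s)$ in $\Z_2$. It is an action by
homeomorphisms, as $\sigma$ is a shift and $f$ merely exchanges two
isolated points. It is effective, since $a$ and $\bb$ can be recovered
from \eqref{eq:action}. It is transitive, since the dense set $O$ is a
single orbit.

An invariant measure gives the same mass to all points of the countably
infinite orbit $O$, and so it vanishes on $O$. Hence the invariant
measures are the convex combinations of $\delta_{\hat\infty}$ and
$\delta_{\check\infty}$, and the ergodic ones are exactly these two point
masses. Along any sequence $(F_n)$, the two fixed points have
$\mu_{\hat\infty}=\delta_{\hat\infty}$ and
$\mu_{\check\infty}=\delta_{\check\infty}$. It remains to compute $\mu_x$
for $x\in O$.

\subsection{Left F\o lner sequences}

\begin{lem}\label{lem:left}
For every family $(r_s)_{s\in\Z}$ in $[0,1]$, there is a left F\o lner
sequence along which
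\begin{equation}\label{eq:left}
  \mu_{(s,i)}=(1-r_s)\,\delta_{(\infty,i)}+r_s\,\delta_{(\infty,i+1)}
  \qquad\text{for all }(s,i)\in O.
\end{equation}
\end{lem}

\begin{proof}
Given $n\ge1$, define for $k=1,\ldots,n$
\[
  J_k=\{kn+1,\ldots,kn+n\},\qquad
  \cc_k=\{s\in\Z:\ |s|\le n,\ k\le nr_s\},
\]
and let
\[
  F_n=B_1\cup\cdots\cup B_n,
  \qquad\text{where}\quad
  B_k=\{(a,\bb)\in G:\ a\in J_k,\ \bb\setminus J_k=\cc_k\}.
\]
The intervals $J_k$ are disjoint from each other and from
$\{-n,\ldots,n\}$. So the blocks $B_k$ are disjoint and have $n2^n$
elements each. By \eqref{eq:generators}, we have $fB_k=B_k$ and
$|\sigma B_k\sd B_k|=\frac2n|B_k|$. Therefore $fF_n=F_n$ and
$|\sigma F_n\sd F_n|\le\frac2n|F_n|$, so that $(F_n)$ is left F\o lner.

Now fix $x=(s,i)\in O$ and let $n\ge|s|$. For $g=(a,\bb)\in B_k$, we have
$s\in\bb$ if and only if $k\le nr_s$. Thus the proportion of $g\in F_n$
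which change the second coordinate of $x$ is
$p_n=\lfloor nr_s\rfloor/n$. The first coordinate of $gx$ is $s-a<s-n$,
so it tends to the point $\infty$ uniformly in $g\in F_n$. Consequently,
for $\varphi\in C(X)$,
\[
  S_n\varphi(x)=(1-p_n)\,\varphi(\infty,i)+p_n\,\varphi(\infty,i+1)+o(1).
\]
Since $p_n\to r_s$, this is \eqref{eq:left}.
\end{proof}

\subsection{Right F\o lner sequences}

\begin{lem}\label{lem:right}
Along every right F\o lner sequence $(F_n)$, we have
$\mu_x=\frac12\delta_{\hat\infty}+\frac12\delta_{\check\infty}$ for all
$x\in O$.
\end{lem}

\begin{proof}
Let $x\in O$ and $\varphi\in C(X)$. After subtracting a constant, we may
assume that $\varphi(\hat\infty)+\varphi(\check\infty)=0$, and we must
show that $S_n\varphi(x)\to0$.

Let $\eps>0$. The function $u(s)=\varphi(s,0)+\varphi(s,1)$ tends to $0$
as $|s|\to\infty$, so the number $N$ of integers $s$ with $|u(s)|>\eps$ is
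finite. Choose an integer $m>N\|u\|_\infty/\eps$ and put
$D=\{1,\ldots,m\}\times\Z_2$. Any $g=(a,\bb)$ maps $D$ bijectively onto
$\{1-a,\ldots,m-a\}\times\Z_2$, whence
\[
  \Big|\sum_{y\in D}\varphi(gy)\Big|
  =\Big|\sum_{s=1}^m u(s-a)\Big|
  \le m\eps+N\|u\|_\infty\le\eps|D|.
\]
Averaging over $g\in F_n$ yields
\begin{equation}\label{eq:rectangle}
  \Big|\frac1{|D|}\sum_{y\in D}S_n\varphi(y)\Big|\le\eps
  \qquad\text{for all }n.
\end{equation}
Each of the finitely many $y\in D$ equals $hx$ for some $h\in G$, so that
\[
  |S_n\varphi(y)-S_n\varphi(x)|
  \le\|\varphi\|_\infty\,\frac{|F_nh\sd F_n|}{|F_n|}\longrightarrow0.
\]
With \eqref{eq:rectangle}, this gives
$\limsup_{n}|S_n\varphi(x)|\le\eps$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of the action itself were checked at the beginning of this
section. The points of $O$ are isolated, so $x\mapsto\mu_x$ is continuous
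precisely when $\mu_{(s,i)}\to\delta_{(\infty,i)}$ as $|s|\to\infty$ for
both $i\in\Z_2$. This fails for the limits in Lemma~\ref{lem:right}, which
settles the assertion on right F\o lner sequences.

For the limits \eqref{eq:left}, continuity means that $r_s\to0$ as
$|s|\to\infty$, and $\mu_{(s,i)}$ is ergodic if and only if
$r_s\in\{0,1\}$. Lemma~\ref{lem:left} therefore provides the four left
F\o lner sequences upon choosing
\[
  \text{(i) } r_s=1,\qquad
  \text{(ii) } r_s=\frac1{|s|+2},\qquad
  \text{(iii) } r_s=\tfrac12\,\mathbf 1_{\{0\}}(s),\qquad
  \text{(iv) } r_s=0.\qedhere
\]
\end{proof}

\end{document}
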